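# An Eyring–Kramers law for the depinned polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the heat-bath dynamics of a polymer of length $2L$ repelled by a penetrable line, with weight $\lambda<1$ per contact. Its relaxation time was known to lie between $L^{5/2}(\log L)^{-8}$ and $L^{9/2+o(1)}$, and was conjectured to be of order $L^{5/2}$. We prove that the relaxation time and the mixing time are asymptotic to $A\frac{1-\lambda}{\lambda}L^{5/2}\log L$, where $A\in(1.56,2)$ does not depend on $\lambda$. Thus the conjectured exponent is correct, but the conjectured order misses a logarithm. We also prove that the dynamics reduces to a two-state chain after time $L^{2+\varepsilon}$, from every initial configuration.

## 1. Introduction

Fix $\lambda\in(0,1)$ and put $n=2L$. Let $\Omega$ be the set of paths $(\eta_0,\dots,\eta_n)$ with steps $\pm1$ and $\eta_0=\eta_n=0$. The equilibrium measure is $\nu(\eta)\propto\lambda^{N(\eta)}$, where $N$ counts interior zeros.

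Let $\eta^y$ be $\eta$ with the corner at $y$ flipped, with $\eta^y=\eta$ if there is no corner. In the heat-bath dynamics this flip has rate $c_y(\eta)=\nu(\eta^y)/(\nu(\eta)+\nu(\eta^y))$. Writing $\nabla_yf=f(\eta^y)-f(\eta)$, the Dirichlet form is
$$\mathcal E(f)=\tfrac12\sum_y\nu\big[c_y(\nabla_yf)^2\big].$$
We write $P_t$ for the semigroup, $T_{\rm rel}=1/\mathrm{gap}$ for the relaxation time, and $T_{\rm mix}(\theta)$ for the worst-case time to reach total variation distance $\theta$.

At equilibrium the polymer lies almost entirely on one side of the line. The basic question is how long it takes to change sides.

**Previous results.**

- Caputo, Martinelli and Toninelli [4] proved $T_{\rm rel}\ge cL^{5/2}(\log L)^{-8}$. They conjectured the order $L^{5/2}$, by treating a single crossing point as a random walk.
- Caputo, Lacoin, Martinelli, Simenhaus and Toninelli [3] proved $T_{\rm mix}\le L^{9/2+o(1)}$, and obtained the exponent $5/2$ for an auxiliary dynamics on signs. They showed that the tunnelling time divided by $2T_{\rm rel}$ is asymptotically a standard exponential variable. They also described the evolution started from the maximal path.
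- Beltrán and Landim [2] proved convergence to a two-state chain on the scale $T_{\rm rel}$, for initial laws near equilibrium within one phase.

The scale $T_{\rm rel}$ itself remained unknown; see [10, §15.5]. To my knowledge the bounds of [3, 4] have not been improved.

**Theorem 1.** There is a constant $\kappa\in[3,12/\pi]$ such that, for every $\lambda\in(0,1)$,
$$T_{\rm rel}\sim\frac{3\pi^{3/2}}{32}\,\kappa\,\frac{1-\lambda}{\lambda}\,L^{5/2}\log L\qquad(L\to\infty).$$

To identify $\kappa$, let $\mathsf h(s,x)$ be the stationary solution of $\partial_s\mathsf h=\frac12\partial_x^2\mathsf h+\dot W$ on $[0,1]$, with zero boundary values and reflection at height zero [12]. Then
$$\kappa=\lim_{s\downarrow0}\lim_{x\downarrow0}\Gamma(s,x),\qquad \Gamma(s,x)=s\,x^{-4}\operatorname{Cov}\big(\mathsf h(0,x)^2,\mathsf h(s,x)^2\big).\tag{1}$$

Let $\varsigma(\eta)\in\{\pm1\}$ be the sign of the leftmost longest excursion, and let $\nu^\pm=\nu(\cdot\mid\varsigma=\pm1)$. By [3, Proposition 2.9], the gap has an eigenfunction $g$ with
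$$\nu[g^2]=1,\qquad\|g\|_\infty\to1,\qquad\nu|g-\varsigma|\to0.\tag{2}$$
The phases in [3] differ from $\{\varsigma=\pm1\}$ by sets of vanishing measure.

**Theorem 2.** Apart from $0$ and the gap, all eigenvalues of minus the generator are at least $c/(L^2\log L)$. For every $\varepsilon>0$,
$$\sup_{t\ge L^{2+\varepsilon}}\ \max_{\eta\in\Omega}\Big\|P_t(\eta,\cdot)-\frac{1+g(\eta)e^{-t/T_{\rm rel}}}2\,\nu^+-\frac{1-g(\eta)e^{-t/T_{\rm rel}}}2\,\nu^-\Big\|_{TV}\to0 .$$
Consequently $T_{\rm mix}(\theta)\sim T_{\rm rel}\log\frac1{2\theta}$ for $\theta\in(0,\frac12)$. With the convention $\theta=1/(2e)$ of [3], $T_{\rm mix}\sim T_{\rm rel}$.

We do not obtain a closed form for $\kappa$, and we do not determine which initial paths have $g(\eta)$ close to $1$.

**The origin of the logarithm.** At distance $x$ from a crossing, the polymer has height of order $\sqrt x$. Moving the crossing drags this whole profile, against a friction of order $\int_1^L(\partial_x\sqrt x)^2dx\asymp\log L$. This resembles the friction of a moving contact line [9].

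In §3 we identify the friction as the time integral of a boundary correlation for Dyck paths. Sections 4 and 5 derive matching bounds on the gap, by a flow and by a test function. Section 6 proves Theorem 2, and §7 proves $\kappa\le12/\pi$.

## 2. Preliminaries

Constants $c,C$ may change from line to line. In statements about $\nu$ they may depend on $\lambda$.

### 2.1 Skeletons

The *skeleton* $\mathbf s$ of a path lists the signs and half-lengths of its excursions. An excursion of half-length $j$ becomes a Dyck path of length $2j-2$ when we delete its first and last steps and take $|\eta|-1$. Given $\mathbf s$, these Dyck paths are independent and uniform.

Let $k(j)\sim(2\sqrt\pi)^{-1}j^{-3/2}$ be the probability that simple random walk first returns at time $2j$. It is decreasing in $j$ and sums to one. With $w=\frac\lambda2k$,
$$\nu(\mathbf s)=Z_L^{-1}\prod_iw(j_i),\qquad Z_L=\sum_{p\ge1}\lambda^pk^{*p}(L).$$
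We use the standard estimates $k^{*p}(j)\le Cp^{5/2}k(j)$, and $k^{*p}(j)\sim pk(j)$ for fixed $p$ [8]. They give $Z_L\sim\lambda(1-\lambda)^{-2}k(L)$ and $\nu[N^2]\le C$.

Let $S_0$ be the total length of the positive excursions. Let $B_\ell$ be the event that two excursions of opposite signs have half-length greater than $\ell$, and the others have total half-length at most $\ell$. These others form a triple $\omega$ of possibly empty strings: before, between and after the two long excursions. Write $|\omega|$ for their total half-length and $w(\omega)$ for their product weight. Summing over all triples gives $\sum_\omega w(\omega)=(1-\lambda)^{-3}$.

**Lemma 3.** Uniformly for $s=j/L$ in compact subsets of $(0,1)$,
$$\nu(S_0=2j)\sim\frac{\lambda}{4\sqrt\pi(1-\lambda)}\big(Ls(1-s)\big)^{-3/2},\qquad\nu[N^2\mid S_0=2j]\le C,$$
and $\nu(B_\ell\mid S_0=2j)\to(1-\lambda)^3\sum_{|\omega|\le\ell}w(\omega)$.

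*Proof.* By dominated convergence,
$$Z_L\,\nu(S_0=2j)=\sum_{p,q\ge1}\binom{p+q}p\Big(\frac\lambda2\Big)^{p+q}k^{*p}(j)k^{*q}(L-j)\sim\frac{2w(j)w(L-j)}{(1-\lambda)^3}.$$
Inserting a factor $(p+q)^2$ bounds the second moment. Direct summation gives $Z_L\nu(B_\ell,S_0=2j)\sim2w(j)w(L-j)\sum_{|\omega|\le\ell}w(\omega)$. ∎

### 2.2 Dyck paths

For even $m$, let $\mu_m$ be the uniform measure on Dyck paths $\beta$ of length $m$. Let $\mu_\infty$ be the law of the Markov chain started at $0$ that jumps from $h$ to $h\pm1$ with probability $(h+1\pm1)/(2h+2)$. The number of nonnegative paths from $(0,0)$ to $(r,h)$ is
$$\mathsf B(r,h)=\frac{h+1}{r+1}\binom{r+1}{(r-h)/2}.$$
The following standard facts come from the reflection principle and Stirling's formula.

- **(D1)** $\mu_m(\beta_r\ge A\sqrt r)\le Ce^{-cA^2}$ for $1\le r\le m\le\infty$.
- **(D2)** On $[0,r]$ with $r\le m/2$, the density of $\mu_m$ with respect to $\mu_\infty$ is at most $C$. The total variation distance between these restrictions tends to $0$ as $r/m\to0$.
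- **(D3)** Put $\varphi_r(h)=\sqrt{2/\pi}\,h^2r^{-3/2}e^{-h^2/2r}$. If the chain starts at height $o(\sqrt r)$, its law at time $r$ is within $o(1)$ in $\ell^1$ of $2\varphi_r$, restricted to the appropriate parity class.
- **(D4)** Under $\mu_\infty$ the number of visits to $h$ is geometric with mean $2(h+1)$. By (D2), applied to each half of the path, its $L^2(\mu_m)$ norm is at most $C(h+1)$.

The *Dyck dynamics* performs each flip that preserves nonnegativity at rate $\frac12$. Denote its generator by $\mathcal A$ and its semigroup by $Q_t$. Its Dirichlet form is $\mathcal D(f)=\frac14\sum_y\mu_m[(\nabla_yf)^2]$, where forbidden flips contribute zero. These flips are exactly the skeleton-preserving flips inside an excursion.

We use the monotone coupling of Wilson [14], as in [4]. With $\Delta d_x=\frac12(d_{x-1}+d_{x+1})-d_x$,
$$\mathcal A\beta_x=\Delta\beta_x+\mathbf 1\{\beta_{x-1}=\beta_{x+1}=0\}.$$
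The last term is decreasing in $\beta$. So for coupled paths $\beta\le\beta'$, the mean difference $d_x(t)=\mathbb E[\beta'_x(t)-\beta_x(t)]$ satisfies $\partial_td\le\Delta d$. This has two consequences.

First, consider the uniform measure on nonnegative paths of length $r$ with any fixed endpoints. Testing against $\sin(\pi x/r)$ shows that the gap is at least $1-\cos(\pi/r)$. Hence
$$\operatorname{Var}f\le r^2\mathcal D(f).\tag{3}$$

Second, the maximum principle gives, for $F(\beta)=\phi(\beta_r)$,
$$\|\nabla_yQ_tF\|_\infty\le2\operatorname{Lip}(\phi)\,q_t(r,y).\tag{4}$$
Here $q_t$ is the kernel of rate-one simple random walk killed at $0$. For $t\ge1$ it satisfies the usual bounds
$$q_t(r,y)\le Cry\,t^{-3/2},\qquad q_t(r,y)\le Ct^{-1/2}e^{-c|y-r|/\sqrt t}.$$

## 3. The friction coefficient

In this section, norms and inner products are those of $L^2(\mu_m)$. For $2\le r\le m$ set
$$Y_r=\frac{\beta_r(\beta_r+2)-3r}{r(r-1)}=1-4\,\frac{\mathsf B(r-2,\beta_r)}{\mathsf B(r,\beta_r)}.$$
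Then $Y_2=1-4\cdot\mathbf 1\{\beta_2=0\}$ and
$$Y_r=\mu_m[Y_2\mid\beta_r,\dots,\beta_m].$$
In particular every $Y_r$ has mean $Y_m=-3/(m-1)$, and $\mu_m(\beta_2=0)\ge\frac14$. Define
$$X_r=Y_r-Y_m,\qquad\gamma_m(t)=\langle X_2,Q_tX_2\rangle,\qquad G_m=\int_0^\infty\gamma_m(t)\,dt=\sup_f\frac{\langle X_2,f\rangle^2}{\mathcal D(f)}.$$
It follows that
$$\big|\mu_m[f\mid\beta_2=0]-\mu_m[f]\big|\le|\langle X_2,f\rangle|\le\sqrt{G_m\mathcal D(f)}.\tag{5}$$

For $A\ge1$, let $X_r^A$ be $X_r$ with $\beta_r$ replaced by $\min(\beta_r,A\sqrt r)$. Using (D1),
$$\|X_r\|_{L^3}\le C/r,\qquad\|X_r-X_r^A\|\le Ce^{-cA^2}/r,\qquad\operatorname{Lip}(X_r^A)\le CAr^{-3/2}.\tag{6}$$

**Lemma 4.** For $t\ge4$ and $2\le r\le m$,
$$\|Q_tX_2\|\le Ct^{-1/2},\qquad\|Q_t(X_2-X_r)\|\le C(r^2/t)^{1/8}\,t^{-1/2}.$$

*Proof.* Suppose $r\le\sqrt t$ and $r\le r'\le\min(2r,m)$. Put $D=X_r-X_{r'}$ and $D^A=X^A_r-X^A_{r'}$. The conditional mean of $D$ given $\beta_{r'},\dots,\beta_m$ is zero. So (3), applied on $[0,r']$, and (6) give
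$$|\langle D,f\rangle|\le Cr^{1/2}\max_{y<r'}\|\nabla_yf\|_\infty.$$
Take $f=Q_{2t}D^A$ and use (4) and (6):
$$\|Q_tD\|^2=\langle D,Q_{2t}D\rangle\le CAr\,t^{-3/2}+Cr^{-2}e^{-cA^2}.$$
With $A=(t/r^2)^{1/4}$ this is at most $C(r^2/t)^{1/4}t^{-1}$. Summing over dyadic scales proves the second bound for $r\le\sqrt t$.

For the first bound, take $r=\min(\lfloor\sqrt t\rfloor,m)$ and use $\|X_r\|\le C/r$ and $X_m=0$. The second bound for $r>\sqrt t$ follows from the first and (6). ∎

**Proposition 5.** The limit (1) exists, and $t\gamma_m(t)\to\kappa$ whenever $t\to\infty$ and $m^2/t\to\infty$. Moreover $G_m\sim2\kappa\log m$ and $\kappa\ge3$.

*Proof.* We use the theorem of Etheridge and Labbé [7], for their Model 1-w with zero asymmetry. It states that the stationary Dyck dynamics, rescaled as $m^{-1/2}\beta_{xm}(sm^2)$, converges in law in $D([0,\infty),C[0,1])$ to the continuous process $\mathsf h$.

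Fix $0<x\le\sqrt s<1$. As $t\to\infty$, choose an even $m_0$ with $sm_0^2\sim t$, and let $r=\lfloor xm_0\rfloor$. That theorem and (D1) give
$$t\langle X_r,Q_tX_r\rangle_{\mu_{m_0}}\to\Gamma(s,x).\tag{7}$$
For every $m\ge m_0$, Lemma 4 gives
$$\big|t\gamma_m(t)-t\langle X_r,Q_tX_r\rangle_{\mu_m}\big|\le C(x^2/s)^{1/8}.\tag{8}$$

Couple the stationary dynamics $\beta$ and $\beta'$, of lengths $m_0$ and $m$, so that $\beta\le\beta'$ on $[0,m_0]$ at all times. Then $Y_r(\beta')-Y_r(\beta)$ is nonnegative, has mean at most $3/(m_0-1)$, and has $L^3$ norm at most $C/r$. By interpolation, its $L^2$ norm is at most $Cm_0^{-1/4}r^{-3/4}$. Hence
$$t\big|\langle X_r,Q_tX_r\rangle_{\mu_m}-\langle X_r,Q_tX_r\rangle_{\mu_{m_0}}\big|\le Csx^{-7/4}.\tag{9}$$

Take $x=s^{9/16}$. By (7)–(9), every limit point of $t\gamma_m(t)$ in the stated regime is within $Cs^{1/64}$ of $\Gamma(s,s^{9/16})$. Letting $s\to0$ shows that there is a single limit point $\kappa$. Also, (7) and (8) with $m=m_0$ give $|\Gamma(s,x')-\Gamma(s,x)|\le C(x^2/s)^{1/8}$ for $x'\le x\le\sqrt s$. This proves (1).

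By Lemma 4, $0\le\gamma_m(t)\le C/(1+t)$. By (3), $\int_{m^2}^\infty\gamma_m\le m^2\gamma_m(m^2)\le C$. Therefore $G_m=(2\kappa+o(1))\log m$.

Finally, for $1\ll r\ll m$, (D1)–(D3) give
$$\langle X_2,Y_r\rangle=\operatorname{Var}Y_r\sim6r^{-2},\qquad\mathcal D(Y_r)\sim6r^{-3}.$$
For the second formula, note that a flip at $r$ changes $Y_r$ by $\pm4(\beta_{r-1}+1)/(r(r-1))$. Given a typical $\beta_{r-1}$, it is available with probability $\frac12+o(1)$.

The $Y_r$ depend on distinct sites. So $f=\sum_{2\le r\le m/\log m}rY_r$ satisfies $\langle X_2,f\rangle\sim\mathcal D(f)\sim6\log m$, and $\kappa\ge3$. ∎

From now on, $G=\max_{m\le n}G_m\sim2\kappa\log L$.

## 4. Lower bound on the gap

Write $\bar f(\mathbf s)=\nu[f\mid\mathbf s]$. For an excursion $I$ of $\mathbf s$, let $\mathcal D_{\mathbf s,I}(f)$ be the Dyck Dirichlet form of $f$ in $I$, averaged over the other excursions. Then
$$\sum_{\mathbf s}\nu(\mathbf s)\sum_I\mathcal D_{\mathbf s,I}(f)\le\mathcal E(f).\tag{10}$$

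An *$\ell$-move* $e:\mathbf s\to\mathbf s'$ selects two excursions, a donor and a recipient, separated by total half-length at most $\ell$. It transfers one unit of half-length from the donor to the recipient. A donor of half-length one disappears.

**Lemma 6.** There are numbers $\xi_e\ge0$ such that, for every $\ell$-move,
$$|\bar f(\mathbf s')-\bar f(\mathbf s)|\le\sqrt{G\,\mathcal D_{\mathbf s,\rm donor}(f)}+\sqrt{G\,\mathcal D_{\mathbf s',\rm recipient}(f)}+\xi_e,$$
and $\sum_{e:\mathbf s\to\mathbf s'}\nu(\mathbf s)\xi_e^2\le C_\ell\,\mathcal E(f)$.

*Proof.* By symmetry, suppose the donor is on the right. Let $E$ consist of the paths with skeleton $\mathbf s$ in which the donor's Dyck path begins with an up-step followed by a down-step. If the donor has half-length one, impose no condition. Let $E'$ consist of the paths with skeleton $\mathbf s'$ in which the recipient's Dyck path ends with such a pair of steps.

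Delete that pair from the donor, or delete the whole donor if it has half-length one. Then append such a pair to the recipient's Dyck path. This is a bijection $\iota_e:E\to E'$. It changes the path only in a window of at most $2\ell+4$ steps.

Set $\xi_e=|\nu[f\mid E']-\nu[f\mid E]|$. The first assertion follows from (5) and its mirror image. Since $\nu(E)\ge\nu(\mathbf s)/4$,
$$\nu(\mathbf s)\xi_e^2\le4\sum_{\eta\in E}\nu(\eta)\big(f(\iota_e\eta)-f(\eta)\big)^2.$$
Join $\eta$ to $\iota_e\eta$ by at most $C_\ell$ flips inside the window. Along the way, $\nu$ changes by a factor at most $C_\ell$. A given flip of a given path is used by at most $C_\ell$ pairs $(e,\eta)$, because the window must contain the flipped site. Cauchy–Schwarz finishes the proof. ∎

Fix $\ell$. A *channel* consists of a triple $\omega$ with $|\omega|\le\ell$ and one of the two orders of the long positive and negative excursions. Its skeletons $\mathbf s_j$ are indexed by the half-length $j$ of the long positive excursion, with $\ell<j<L-|\omega|-\ell$. Consecutive skeletons differ by an $\ell$-move, and different channels are disjoint.

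Since $\int_0^1(s(1-s))^{3/2}ds=3\pi/128$,
$$\mathcal R:=\sum_j\frac1{\nu(\mathbf s_j)}=\frac{Z_L}{w(\omega)}\sum_j\frac1{w(j)w(L-|\omega|-j)}\sim\frac{3\pi^{3/2}L^{5/2}}{16\lambda(1-\lambda)^2w(\omega)}.$$

The first and last skeletons of a channel have probability at least $c_\ell>0$. By (2), $\bar g$ tends to $-1$ on the first and to $+1$ on the last. Let $\mathcal E_{\rm ch}$ be the channel's contribution to the left side of (10), for $f=g$. Lemma 6 and Cauchy–Schwarz give
$$2-o(1)\le\sqrt{\mathcal R}\,\Big(\sqrt{2G\,\mathcal E_{\rm ch}}+\sqrt{C_\ell\,\mathcal E(g)}\Big).$$
Square, divide by $\mathcal R$, and sum over the finitely many channels. As $\sum\mathcal E_{\rm ch}\le\mathcal E(g)=\mathrm{gap}$, we obtain
$$(4-o(1))\sum_{\rm channels}\mathcal R^{-1}\le\big(2G+C_\ell\sqrt G\big)\,\mathrm{gap}.$$
Let $L\to\infty$ and then $\ell\to\infty$. The total channel weight tends to $2(1-\lambda)^{-3}$, so
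$$\liminf_{L\to\infty}\ \mathrm{gap}\cdot L^{5/2}\log L\ \ge\ \frac{32}{3\pi^{3/2}\kappa}\,\frac\lambda{1-\lambda}.\tag{11}$$

## 5. Upper bound on the gap

We need an estimator of the crossing position that changes as little as possible under flips. We first construct a detector for one range of scales.

### 5.1 A detector for the starting point of an excursion

In the next statement $\beta$ is a two-sided path with steps $\pm1$ and $\beta_x\equiv x\pmod2$. All corner flips are allowed.

**Proposition 7.** For each $\delta\in(0,\frac14)$ there are an integer $M\ge16$ and a constant $C_\delta$ with the following property. For every large integer $a$ there is a function $v_a(\beta;z)$, smooth in $z\in\mathbb R$, such that:

- **(i)** $v_a(\beta;z)$ depends only on $\beta_x$ with $z+a<x<z+Ma$. For even $s$, $v_a(\beta_{s+\cdot};z)=v_a(\beta;z+s)$.
- **(ii)** For $i=0,1,2$, we have $|\partial_z^iv_a|\le C_\delta a^{1-i}$ and $|\nabla_y\partial_z^iv_a|\le C_\delta a^{-1/2-i}$.
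- **(iii)** At $z=0$,
$$\big|\mu_\infty[\partial_zv_a]-\tfrac12\big|\le\delta,\qquad\tfrac14\sum_y\mu_\infty\big[(\nabla_yv_a)^2\big]\le\frac{1+\delta}{2\kappa\log M}.$$

*Proof.* Let $\epsilon$ be small and let $M\ge16$ be a multiple of $4$. Put $b=Ma/4$, $m=2a^2$ and $\Lambda=2\kappa\log M$. We take $a$ large in terms of $\epsilon$ and $M$. In this proof $C$ is absolute and $C_\epsilon$ depends only on $\epsilon$. In particular, neither depends on $M$.

**Step 1: a regular near-optimizer.** Work under $\mu_m$. Let $F_t=X_r^A$ with $r=\lfloor\epsilon\sqrt t\rfloor$ and $A=1/\epsilon$. Define
$$U=\int_{a^2}^{b^2}Q_tF_t\,dt,\qquad U_0=\int_{a^2}^{b^2}Q_tX_2\,dt.$$
Proposition 5 gives $|\langle X_2,U_0\rangle-\Lambda|\le C$. Since $\gamma_m$ is nonnegative and decreasing,
$$\mathcal D(U_0)=\int_{a^2}^{b^2}\big(\gamma_m(t+a^2)-\gamma_m(t+b^2)\big)dt\le\Lambda+C.$$

Put $E_t=F_t-X_2$. Lemma 4 and (6) give $\|Q_{t/2}E_t\|\le C\epsilon^{1/4}t^{-1/2}$. As $\|\mathcal AQ_{t/2}\|\le C/t$, for $s\le t$ we have
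$$|\langle Q_sE_s,\mathcal AQ_tE_t\rangle|\le C\epsilon^{1/2}s^{-1/2}t^{-3/2},\qquad|\langle X_2,Q_tE_t\rangle|\le C\epsilon^{1/4}t^{-1}.$$
Integrating gives $\mathcal D(U-U_0)\le C\epsilon^{1/2}\Lambda$ and $|\langle X_2,U-U_0\rangle|\le C\epsilon^{1/4}\Lambda$. Thus
$$\langle X_2,U\rangle\ge(1-C\epsilon^{1/4})\Lambda-C,\qquad\sqrt{\mathcal D(U)}\le(1+C\epsilon^{1/4})\sqrt\Lambda+C.\tag{12}$$

We also have $|F_t|\le C_\epsilon t^{-1/2}$ and, by (4), $|\nabla_yQ_tF_t|\le C_\epsilon t^{-5/4}e^{-cy/\sqrt t}$. Hence
$$|U|\le C_\epsilon b,\qquad|\nabla_yU|\le\psi(y):=C_\epsilon(y+a)^{-1/2}e^{-cy/b}.$$
Two Dyck paths can be joined by monotone flips through their maximum. Therefore
$$|U(\beta)-U(\beta')|\le\sum_y\psi(y)|\beta_y-\beta'_y|.\tag{13}$$

**Step 2: localization.** Let $u^{ij}=\mu_m[U\mid\beta_i,\dots,\beta_j]$. Let $u$ be the average of $u^{ij}$ over $2a\le i<3a$ and $b\le j<2b$. We have $\langle X_2,u^{ij}\rangle=\langle X_i,U\rangle$, and Lemma 4 gives
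$$|\langle X_2-X_i,U\rangle|\le C\int_{a^2}^\infty(a^2/t)^{1/8}\,\frac{dt}t\le C.$$

For $i<y<j$, the gradient $\nabla_yu^{ij}$ is the conditional expectation of $\nabla_yU$. For $y\notin[i,j]$ it vanishes.

For $y=i$, compare the uniform nonnegative bridges on $[0,i]$ ending at $h$ and at $h+2$. By monotonicity in the endpoints and in the floor, the second dominates the first and is dominated by the first raised by $2$. Under an ordered coupling, their mean difference is therefore at most $2$ at every site. By (13),
$$|\nabla_iu^{ij}|\le2\sum_{y\le i}\psi(y)\le C_\epsilon\sqrt a.$$
In the same way, $|\nabla_ju^{ij}|\le2\sum_{y\ge j}\psi(y)\le C_\epsilon\sqrt b$.

After averaging, these boundary terms are at most $C_\epsilon a^{-1/2}$ on $a$ sites and $C_\epsilon b^{-1/2}$ on $b$ sites. Applying Jensen's inequality to the other terms, we obtain
$$\langle X_2,u\rangle\ge\langle X_2,U\rangle-C,\qquad\sqrt{\mathcal D(u)}\le\sqrt{\mathcal D(U)}+C_\epsilon.\tag{14}$$

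Extend $u$ to all paths by first replacing $\beta_x$ with $\min\{x,\max(\beta_x,x\bmod2)\}$ for $x\ge0$. This clipping sends a flip at $y$ either to a flip at $y$ or to no change. On a nonnegative path started at $0$, it undoes precisely the forbidden flips. So the gradient bounds and the energy are unchanged.

Since $u$ depends only on sites beyond $a$, (D2) and (6) give
$$\langle X_2,u\rangle=\langle X_a,u\rangle=\mu_\infty[Y_au]+o(1).$$
The function $\sum_y(\nabla_yu)^2$ is bounded uniformly in $a$, so its mean also transfers to $\mu_\infty$.

In (12) and (14), choose first $\epsilon$ small and then $M$ large. After dividing $u$ by $\mu_\infty[Y_au]$, we have
$$\mu_\infty[Y_au]=1,\quad\tfrac14\sum_y\mu_\infty[(\nabla_yu)^2]\le\frac{1+\delta/2}\Lambda,\quad|u|\le C_\delta a,\quad|\nabla_yu|\le C_\delta a^{-1/2}.\tag{15}$$

**Step 3: smoothing in the position.** Let $(\theta_s\beta)_x=\beta_{x+2\lfloor s/2\rfloor}$. Fix a smooth probability density $\rho$ supported in $[-1,1]$. For $0<\sigma<\frac14$ set
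$$v_a(\beta;z)=\int\frac1{\sigma a}\,\rho\Big(\frac{s-z}{\sigma a}\Big)\,u(\theta_s\beta)\,ds.$$
For fixed $\sigma$, properties (i) and (ii) follow from (15).

Under $\mu_\infty$, the process $((\theta_s\beta)_x)_{x\ge a}$ has the same transition kernel for every $s$. Only its initial law changes. Note that $\partial_r\varphi_r(h)=\varphi_r(h)(h^2-3r)/(2r^2)$. By (D3) and Taylor's formula, for $|s|\le\sigma a$ that initial law is within $C\sigma^2+o(1)$ in $\ell^1$ of
$$\big(1+\tfrac s2Y_a\big)\,\mu_\infty(\beta_a\in\cdot).$$
Hence
$$\big|\mu_\infty[u\circ\theta_s]-\mu_\infty[u]-\tfrac s2\big|\le C_\delta\,a\,(\sigma^2+o(1)),$$
with $C_\delta$ independent of $\sigma$. Integrating against the derivative of the kernel gives $|\mu_\infty[\partial_zv_a]-\frac12|\le C_\delta\sigma+o(1)$ at $z=0$.

Likewise, the shift changes the mean of the bounded function $\sum_y(\nabla_yu)^2$ by at most $C_\delta\sigma+o(1)$. Jensen's inequality now gives (iii), provided $\sigma$ is small enough in terms of $\delta$. ∎

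### 5.2 The test function

Fix $\alpha\in(0,\frac18)$ and a $C^1$ function $\Phi:\mathbb R\to[-1,1]$ with $\Phi(1-s)=-\Phi(s)$ and $\Phi=-1$ on $(-\infty,4\alpha]$. Fix $\delta\in(0,\frac14)$. Below, $C$ may depend on $\alpha,\Phi,\delta$, whereas $C_0$ is absolute.

**A rough estimator.** Put $H=n^{\delta/4}$ and
$$\Psi(h)=\frac12+\frac{\operatorname{sgn}h}2\min\Big\{1,\frac{\log(1+|h|)}{\log(1+H)}\Big\}.$$
Define
$$S=\sum_{x=1}^n\Psi(\eta_x),\qquad J=\#\{1\le x\le n:|\eta_x|\le H\},\qquad R=\sum_y(\nabla_yS)^2.$$
Then $|S-S_0|\le J$, and
$$|\nabla_yS|\le\frac{C_0\,\mathbf 1\{|\eta_y|\le H+2\}}{(1+|\eta_y|)\log H}.$$
Applying (D4) to each excursion gives, for every skeleton,
$$\nu[R^2\mid\mathbf s]^{1/2}\le\frac{C_0(N+1)}{\log H},\qquad\nu[J^2\mid\mathbf s]^{1/2}\le C_0(N+1)H^2.\tag{16}$$

**The correction.** Extend every path of $\Omega$ to $\mathbb Z$ in the same fixed way. Set $\beta^+_x=\eta_{x+1}-1$ and $\beta^-_x=-\eta_{-x-1}-1$. Let $a$ range over the powers of $M$ in $[n^\delta,n^{1-\delta}/M]$. Their number is $K\sim(1-2\delta)\log n/\log M$. Define
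$$V(\eta;z)=\frac1K\sum_a\big(v_a(\beta^+;z)-v_a(\beta^-;-z)\big),\qquad\chi=\frac1{\lfloor\alpha n\rfloor}\sum_{1\le x\le\alpha n}\Psi(\eta_x),$$
$$W=S+(1-\chi)\,V(\eta;n-S)-\chi\,V(-\eta;S),\qquad f=\Phi(W/n).$$
The role of $\chi$ is to detect which sign comes first. Since $W(-\eta)=n-W(\eta)$, we have $\nu[f]=0$.

For a given $z$, the $2K$ summands of $V$ depend on disjoint sets of sites. By (ii), uniformly in $z$,
$$|V|\le Cn^{1-\delta},\qquad|\partial_zV|\le C,\qquad\sum_y\big(\nabla_yV(\cdot;z)\big)^2\le C/\log n.$$
Also $|\nabla_y\chi|\le C|\nabla_yS|/n$. Therefore, for every path,
$$\sum_y(\nabla_yW)^2\le C\big(R+1/\log n\big).\tag{17}$$

**Negligible configurations.** Let $B=\{2\alpha n\le S_0\le(1-2\alpha)n\}$. Outside $B\cup\{J>\alpha n\}$, we have $|f|=1$ and all gradients of $f$ vanish. By Lemma 3 and (16), it follows that $\operatorname{Var}_\nu f\to1$.

Use $\mathbf 1\{J>\alpha n\}\le J/(\alpha n)$, (16), (17) and Cauchy–Schwarz. They show that $\{J>\alpha n\}$ contributes at most $CH^2n^{-3}=o(n^{-5/2}/\log n)$ to $\mathcal E(f)$.

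By (16), (17) and Lemma 3, the event $B\setminus B_\ell$ contributes at most
$$\frac C{n^2\log n}\,\nu\big[(N+1)\mathbf 1_{B\setminus B_\ell}\big]\le\frac{\epsilon_\ell+o(1)}{n^{5/2}\log n},\qquad\text{where }\epsilon_\ell\to0\text{ as }\ell\to\infty.$$

**The main term.** Fix $\ell$ and a skeleton $\mathbf s$ in $B\cap B_\ell$. All estimates below are uniform in $\mathbf s$. By symmetry, suppose that the long negative excursion comes first. Say it ends at $z_-$, and the long positive excursion starts at $z_+$. Then $|n-S_0-z_\pm|\le2\ell$.

By (D2), each of $\beta^+_{z_++\cdot}$ and $\beta^-_{-z_-+\cdot}$, restricted to $[0,n^{1-\delta}+1]$, has conditional law within $o(1)$ of $\mu_\infty$. Treating $z_\pm$ as constants, define
$$V_0=\frac1K\sum_a\big(v_a(\beta^+;z_+)-v_a(\beta^-;-z_-)\big),$$
$$\Theta=\frac1K\sum_a\big((\partial_zv_a)(\beta^+;z_+)+(\partial_zv_a)(\beta^-;-z_-)\big).$$

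By (16), the event $\mathcal G=\{J\le n^{3\delta/4}\}$ has conditional probability $1-o(1)$. Its complement contributes $o(1/\log n)$ to the conditional mean of (17).

On $\mathcal G$ we have $\chi=o(1)$, and $|n-S-z_\pm|\le2n^{-\delta/4}a$ for every scale $a$. Thus (ii) and the mean value theorem give
$$\nabla_yW=\nabla_yV_0+(1-\Theta)\nabla_yS+\mathrm{err}_y,\qquad\sum_y\mathrm{err}_y^2\le o(1)\big(R+1/\log n\big).\tag{18}$$

Consider the first term of (18). It is supported on sites with $\eta_y\ne0$, where $c_y\le\frac12$. Disjointness of supports and (iii) give
$$\tfrac12\sum_y\nu\big[c_y(\nabla_yV_0)^2\mid\mathbf s\big]\le\frac{2K}{K^2}\cdot\frac{1+\delta+o(1)}{2\kappa\log M}\le\frac{1+C_0\delta+o(1)}{\kappa\log n}.$$

For the second term, note that the summands of $\Theta$ are uniformly bounded. Under $\mu_\infty$, the covariance of the summands at scales $a$ and $a'$ tends to zero as $a'/a\to\infty$. This follows from the Markov property, (D1) and (D3). So $\Theta$ concentrates around its mean, and (iii) gives
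$$\nu[(1-\Theta)^4\mid\mathbf s]^{1/2}\le4\delta^2+o(1).$$
The short excursions contribute only $O(\ell/\log^2H)$ to $R$. Hence $\nu[R^2\mid\mathbf s]^{1/2}\le(C_0+o(1))/(\delta\log n)$, and
$$\nu[(1-\Theta)^2R\mid\mathbf s]\le\frac{C_0\delta+o(1)}{\log n}.$$

On $\mathcal G$ we also have $W/n=S_0/n+o(1)$. The triangle inequality in (18) therefore yields
$$\tfrac12\sum_y\nu\big[c_y(\nabla_yf)^2\mid\mathbf s\big]\le\frac{(1+C_0\sqrt\delta)\,\Phi'(S_0/n)^2+o(1)}{4L^2\,\kappa\log L}.$$

Sum over skeletons using Lemma 3. Let $L\to\infty$, then $\ell\to\infty$, then $\delta\to0$. This gives
$$\limsup_{L\to\infty}\ \mathrm{gap}\cdot L^{5/2}\log L\le\frac\lambda{16\sqrt\pi\,\kappa(1-\lambda)}\int_0^1\frac{\Phi'(s)^2}{(s(1-s))^{3/2}}\,ds.$$
Take $\Phi'$ proportional to $(s(1-s))^{3/2}$, cut off near the endpoints, and let $\alpha\to0$. The integral tends to $4\cdot\frac{128}{3\pi}$. The resulting bound matches (11).

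This proves Theorem 1, apart from the bound $\kappa\le12/\pi$, which is proved in §7. ∎

## 6. Arbitrary initial configurations

**Lemma 8.** For all $L\ge1$ and all $f$,
$$\nu\big[(f-\nu[f\mid\varsigma])^2\big]\le CL^2\log(2L)\,\mathcal E(f).$$

*Proof.* By (3), tensorization and (10), $\nu[(f-\bar f)^2]\le4L^2\mathcal E(f)$.

Starting from any skeleton, let the leftmost longest excursion absorb its neighbours by $0$-moves, first those on its right and then those on its left. After at most $L$ moves we reach the one-excursion skeleton $\mathbf s^\varsigma$ of sign $\varsigma$.

Consider a move from a skeleton $\mathbf t$, with recipient of half-length $a$ and donor of half-length $b$. Any initial skeleton using this move agrees with $\mathbf t$ outside these two excursions. Its donor originally had half-length $b+i$ for some $i\ge0$. The remaining stretch, of half-length $a-i$, contained the longest excursion, so $i\le a/2$. The total probability of these initial skeletons is thus at most
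$$\nu(\mathbf t)\sum_{0\le i\le a/2}\frac{Z_{a-i}\,w(b+i)}{w(a)w(b)}\le CL\,\nu(\mathbf t).$$
By Cauchy–Schwarz,
$$\nu\big[(\bar f-\bar f(\mathbf s^\varsigma))^2\big]\le CL^2\sum_{0\text{-moves }\mathbf t\to\mathbf t'}\nu(\mathbf t)\big(\bar f(\mathbf t')-\bar f(\mathbf t)\big)^2.$$

We have $\nu(\mathbf t)\le C\nu(\mathbf t')$. Each excursion of a given skeleton is the donor of boundedly many outgoing $0$-moves and the recipient of boundedly many incoming ones. By Lemma 6 and (10), the last sum is at most $C(G+1)\mathcal E(f)$. Since $\nu[f\mid\varsigma]$ is the best $L^2$ approximation of $f$ by a function of $\varsigma$, the lemma follows. ∎

The condition $\nu[f\mid\varsigma]=0$ has codimension two. So Lemma 8 and the min–max principle prove the eigenvalue statement of Theorem 2.

For the rest we use a log-Sobolev inequality with an additive defect. Najmias and Tetali [11] use a similar scheme, and the same matroid input, for a nonlocal chain on Dyck paths.

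**Lemma 9.** $\operatorname{Ent}_{\mu_m}(f^2)\le Cm^2\log m\;\mathcal D(f)$.

*Proof.* The sets of up-steps of Dyck paths are the bases of a matroid of rank $m/2$ [1]. Let $I$ be a uniform basis with a uniform element removed. The entropy contraction theorem of Cryan, Guo and Mousa [5] states that
$$\operatorname{Ent}(f^2)\le\tfrac m2\,\mathbb E\operatorname{Ent}(f^2\mid I).$$
Given $I$, the path is uniform among $d(I)\le m$ completions. So $\operatorname{Ent}(f^2\mid I)\le C\log m\operatorname{Var}(f\mid I)$, by the log-Sobolev inequality for the complete graph [6].

Suppose the path with up-steps $I$ first hits $-1$ at time $z$. The completions are obtained by reversing any down-step in $[1,z]$. Thus $d(I)=(z+1)/2$, and two completions differ by exchanging steps $p<q$ with $q-p<2d(I)$. As $I$ has probability $2d(I)/(m\,\mathsf B(m,0))$, we get
$$\operatorname{Ent}(f^2)\le C\log m\sum_{p<q}\frac{\mu_m[(f(\beta^{pq})-f(\beta))^2]}{q-p}.$$
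Here $\beta^{pq}$ is $\beta$ with steps $p,q$ exchanged if the result is a Dyck path, and is $\beta$ otherwise.

Write the exchange as the usual product of $2(q-p)-1$ adjacent transpositions, in which each appears at most twice. Along this sequence the path moves monotonically from $\beta$ to $\beta^{pq}$, so it remains a Dyck path. At each stage, $\beta$ can be recovered from the current path. By Cauchy–Schwarz, each summand above is at most $C\mathcal D(f)$. ∎

**Lemma 10.** For $\varepsilon>0$, $L$ large and $\nu[f^2]=1$,
$$\operatorname{Ent}_\nu(f^2)\le L^{2+\varepsilon/2}\mathcal E(f)+C_\varepsilon\log L.$$

*Proof.* Note that $\log(1/\nu(\mathbf s))\le C(N+1)\log L$. Condition on the skeleton, and use the chain rule, tensorization and Lemma 9:
$$\operatorname{Ent}_\nu(f^2)\le CL^2\log L\;\mathcal E(f)+C\log L\;\nu[f^2(N+1)].\tag{19}$$

Let $A=\lceil L^{\varepsilon/4}\rceil$. For each $i\ge0$, partition $\{0,\dots,n\}$ into consecutive blocks of $A^i$ sites, the last one possibly shorter. Let $N_i$ count the level-$i$ blocks that contain a zero. Then $N_0=N+2$, and $N_i=1$ for some $i\le C_\varepsilon$.

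Fix a block of level $i+1$, and let $N'\le A$ count its level-$i$ subblocks that contain a zero. On $\{N'>0\}$, condition on the first and last zeros in the block and on the path outside the interval between them. The conditional law $\nu'$ is a polymer measure of length at most $n$, so $\nu'[N']\le C$.

Let $\mathcal E'$ and $\varsigma'$ be its Dirichlet form and sign variable, and put $f_0=\nu'[f\mid\varsigma']$. Then $f_0^2\le2\nu'[f^2]$. By Lemma 8,
$$\nu'[f^2N']\le2\nu'[f_0^2N']+2A\,\nu'[(f-f_0)^2]\le C\nu'[f^2]+CAL^2\log L\;\mathcal E'(f).$$
The resulting bound is trivial if the block has only one zero. Averaging and summing over the blocks gives
$$\nu[f^2N_i]\le C\nu[f^2N_{i+1}]+CAL^2\log L\;\mathcal E(f).$$
Iterate this $C_\varepsilon$ times and substitute in (19). ∎

*Proof of Theorem 2.* Let $h_t$ be the density of $P_t(\eta,\cdot)$ with respect to $\nu$. We have $\operatorname{Ent}(h_0)\le CL$ and $\frac d{dt}\operatorname{Ent}(h_t)\le-4\mathcal E(\sqrt{h_t})$. By Lemma 10, $\operatorname{Ent}(h_{t_1})\le C_\varepsilon\log L$ at time $t_1=\frac12L^{2+\varepsilon}$, uniformly in $\eta$.

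Put $h'=h_{t_1}\mathbf 1\{\log h_{t_1}\le\log^2L\}$. The entropy bound gives $\nu|h_{t_1}-h'|=o(1)$. Since $g$ is bounded,
$$\nu[h']=1+o(1),\qquad\nu[h'g]=e^{-t_1/T_{\rm rel}}g(\eta)+o(1).$$
For $t\ge2t_1$, the component of $P_{t-t_1}h'$ orthogonal to $1$ and $g$ has $L^2$ norm at most $\exp(\log^2L-cL^\varepsilon/\log L)=o(1)$. With (2), this yields
$$\nu\big|h_t-1-e^{-t/T_{\rm rel}}g(\eta)\,\varsigma\big|=o(1),$$
uniformly in $\eta$ and in $t\ge L^{2+\varepsilon}$. This is the asserted approximation.

Since $\|g\|_\infty\to1$, the worst-case distance to $\nu$ is $\frac12e^{-t/T_{\rm rel}}+o(1)$ at these times. The formula for $T_{\rm mix}$ follows. ∎

## 7. The bound $\kappa\le12/\pi$

Dyck paths of length $m$ correspond to standard Young tableaux of shape $(m/2,m/2)$. Young's orthogonal form [13] represents the symmetric group on the space with this basis. We use three of its properties.

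- The transposition $s_x=(x\;\,x{+}1)$ has off-diagonal entries only between paths related by a flip at $x$.
- The matrix $2s_1-1$ is multiplication by $Y_2$.
- The element $\sum_{j\ne x}(x\;j)$ acts as a scalar independent of $x$. For $x=m$ it is the last Jucys–Murphy element, and a rectangle has only one removable box. The other cases are conjugate to this one.

Let $\tau$ be the normalized trace, and let $\tau_2,\tau_3$ be its values on transpositions and 3-cycles. The second property gives $\tau_2\to\frac12$. Squaring the scalar in the third gives $1+(m-2)\tau_3=(m-1)\tau_2^2$, so $\tau_3\to\frac14$.

Let $F$ be multiplication by $f$, and put $\phi(i,j)=\tau(F\cdot(i\;j))$. The average of $\phi$ over all pairs is $\bar\phi=\tau(F)\tau_2$. Hence
$$\langle X_2,f\rangle=2\big(\phi(1,2)-\bar\phi\big).$$

Fix $x$. Put $F_x=s_xFs_x-F$, and $D_j=(x\;j)-(x{+}1\;\,j)$ for $j\ne x,x+1$. Then
$$\phi(x+1,j)-\phi(x,j)=\tfrac12\tau(F_xD_j),\qquad\tau(F_x^2)\le\mu_m[(\nabla_xf)^2].$$
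The $D_j$ sum to zero, have equal pairwise inner products, and satisfy $\tau(D_j^2)=2-2\tau_3$. So their Gram matrix has norm $\frac32+o(1)$. Summing over $j$ and $x$ gives
$$\sum_{\rm edges}(\nabla\phi)^2\le\big(\tfrac32+o(1)\big)\mathcal D(f),$$
where the sum runs over the lattice edges of the triangle $\{1\le i<j\le m\}$.

This triangle is a wedge of angle $\pi/4$ with apex $(1,2)$. The standard radial unit flow from the apex has energy $\frac4\pi\log m+O(1)$, and spreading its endpoint uniformly over the triangle adds $O(1)$. Therefore
$$\big(\phi(1,2)-\bar\phi\big)^2\le\Big(\frac4\pi\log m+C\Big)\sum_{\rm edges}(\nabla\phi)^2.$$
It follows that $G_m\le(24/\pi+o(1))\log m$. By Proposition 5, $\kappa\le12/\pi$. ∎
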